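# Linear-Time Branching and Data Reduction for Almost Chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chordal graphs have been recognizable in linear time since 1976. Recognizing graphs that are $k$ modifications away from chordal is fixed-parameter tractable, but the known algorithms are far from linear once deletions are allowed. We solve Chordal Editing, which allows vertex deletions, edge deletions, and edge additions, in $2^{O(k\log k)}(n+m)$ time. We also compute polynomial kernels for Chordal Vertex Deletion and Minimum Fill-In in $k^{O(1)}(n+m)$ time. For these two problems, the superpolynomial part of the running time thus becomes an additive term. All algorithms are deterministic.

## 1 Introduction

Linear-time recognition algorithms for interval graphs "are never used as they are intended to be" [6], because real data contain errors. For chordal graphs, too, one often needs to know whether a graph is *close* to the class. A graph is chordal if it has no *hole*, that is, no induced cycle of length at least four. Closeness is captured by the following problem.

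> **Chordal Editing**
> **Input:** A graph $G$ with $n$ vertices and $m$ edges, and integers $k_1,k_2,k_3\ge 0$.
> **Question:** Can $G$ be made chordal by at most $k_1$ vertex deletions, $k_2$ edge deletions, and $k_3$ edge additions?

The parameter is $k:=k_1+k_2+k_3$. Allowing a single kind of operation gives the NP-hard problems Chordal Vertex Deletion, Chordal Edge Deletion, and Minimum Fill-In.

Minimum Fill-In can be solved in $2^{O(k)}(n+m)$ time [5, 13], since a few added edges cannot repair a long hole. One deletion, however, destroys a hole of any length. Marx [14] showed that the two deletion problems are nevertheless fixed-parameter tractable. Cao and Marx [7] then solved Chordal Editing in $2^{O(k\log k)}n^{O(1)}$ time. They use $n$ rounds of iterative compression, in which they repeatedly compute shortest holes in $O(n^3(n+m))$ time. Recent work of Guillemot [10] on vertex deletion addresses the dependence on $k$. For interval graphs, Cao [6] solved all three single-operation problems in linear time for fixed $k$. To the best of our knowledge, this remained open for every chordal variant with deletions.

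The situation for data reduction is similar. Jansen and Pilipczuk [12] gave the first polynomial kernel for Chordal Vertex Deletion, and Agrawal et al. [1] lowered its size to $O(k^{12}\log^{10}k)$. Neither kernelization runs in linear time, in contrast to Iwata's kernelization for the simpler Feedback Vertex Set problem [11]. The quadratic-vertex kernel for Minimum Fill-In takes $O(k^2nm)$ time [13, 15], and this term carries over to the subexponential algorithm of Fomin and Villanger [8].

**Our contributions.** We make the dependence on the graph size linear in all these results (see Table 1).

*Table 1: Our results.*

| Problem | Previous bound | New bound | |
|---|---|---|---|
| **Solving** | | | |
| Chordal Editing | $2^{O(k\log k)}n^{O(1)}$ [7] | $2^{O(k\log k)}(n+m)$ | Theorem 3.8 |
| Chordal Vertex Deletion | $2^{O(k\log k)}n^{O(1)}$ [7] | $2^{O(k\log k)}+k^{O(1)}(n+m)$ | Corollary 4.13 |
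| Minimum Fill-In | $2^{O(\sqrt k\log k)}+O(k^2nm)$ [8] | $2^{O(\sqrt k\log k)}+O(k^5(n+m))$ | Corollary 4.4 |
| **Computing a kernel** | | | |
| Chordal Vertex Deletion, size $O(k^{12}\log^{10}k)$ | $n^{O(1)}$ [1] | $k^{O(1)}(n+m)$ | Theorem 4.12 |
| Minimum Fill-In, $O(k^2)$ vertices | $O(k^2nm)$ [15] | $O(k^5(n+m))$ | Theorem 4.3 |

Like Cao and Marx [7], we cut a long hole into few well-behaved stretches and break a stretch by a separator of vertices and edges. Their argument needs a shortest hole and a *modulator*, that is, a small vertex set whose removal leaves a chordal graph. Our main technical contribution is to do without both (Section 3). Starting from an arbitrary hole, we use two breadth-first searches and a dimension count in a cycle space to obtain $O(k)$ stretches. As a by-product, we find a modulator of size $O(k^3)$ in $O(k^2(n+m))$ time.

Our kernel for vertex deletion starts from this modulator (Section 4). It adapts several known devices: tidy modulators [3, 12], forced pairs and retained separators [12], counting independent neighbors [1], and marking in cliques [14]. We design the reduction rules so that each is applied only once, to the whole graph. We have not optimized the exponent of $k$ in its running time, and that exponent is large.

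## 2 Preliminaries and basic observations

**Notation and observations.** Graphs are simple and undirected. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods. *True twins* are vertices with equal closed neighborhoods. We use the following standard facts [4, 9, 16, 17].

1. In linear time one can find a hole or a *perfect elimination ordering*, in which the later neighbors of each vertex form a clique.
2. Minimal separators of chordal graphs are cliques. Chordality is preserved by deleting vertices, contracting edges, adding true twins, and gluing two chordal graphs along a clique.
3. A chordal graph has a *clique tree* $T$, computable in linear time. Its *bags* are the maximal cliques and have total size $O(n+m)$. The nodes whose bags contain a vertex $v$ form a subtree $T_v$, and two vertices are adjacent exactly if their subtrees intersect.
4. In a chordal graph one can find, in linear time, an independent set and a cover of the vertices by equally many cliques.
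5. Making a hole of length $\ell$ chordal by adding edges takes at least $\ell-3$ edges.

A vertex $w$ is a *pivot* if it has two nonadjacent neighbors $a,b$ that are connected in $G-(N[w]\setminus\{a,b\})$. Shortening the connection to an induced path gives the following.

**Observation 2.1.** *A pivot $w$ lies on a hole that uses only $w$ and vertices of the given $a$–$b$ connection.*

**Observation 2.2.** *If $D$ is a hole and $Q$ is a clique, then $Q$ contains at most two vertices of $D$, and $D-Q$ is connected.*

An *edit* is a vertex deletion, an edge deletion, or an edge addition. It *involves* the deleted vertex or the two ends of the edge, and it *lies in* a set $Z$ if $Z$ contains all involved vertices. In an *edit set* $S$, no edge edit involves a deleted vertex. The edited graph is denoted by $G\circ S$. We call $S$ a *repair* if $G\circ S$ is chordal, and a *solution* if it also respects the three budgets. A vertex set is *unavoidable* if every solution has an edit lying in it. For example, the vertex set of a hole is unavoidable.

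**Kernelization.** A kernelization maps an instance with parameter $k$, in polynomial time, to an equivalent instance whose size is bounded by a function of $k$. A reduction rule is *correct* if it preserves the answer. Our rules never increase $k$. Since Fact 1 settles the case $k=0$, we state running times for $k\ge1$.

## 3 Branching for Chordal Editing

The goal of this section is the following statement.

**Proposition 3.1.** *Let $G$ be nonchordal. In $2^{O(k)}(n+m)$ time one can compute a set $Z$ of $O(k^2)$ vertices and a family $\mathcal B$ of $O(k^2)$ nonempty edit sets, each of size at most $k$, with the following property. For every solution $S$ there is a solution, with no more edits of any kind than $S$, that has an edit lying in $Z$ or includes a member of $\mathcal B$.*

*If $k_2=k_3=0$, then $|\mathcal B|=O(k)$ and the time is $O(k(n+m))$.*

The algorithm has four steps.

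1. Find a hole containing a long path with simple attachments.
2. Assign positions along this path, and bound the number of positions at which edges jump far.
3. Group the positions into blocks, all but $O(k)$ of which are clean.
4. Compute cheapest barriers in each long stretch of clean blocks.

If some step finds an unavoidable set $Z$ of $O(k)$ vertices, then we return it with $\mathcal B=\emptyset$.

### 3.1 Steps 1 to 3

**Step 1.** The following lemma replaces the computation of a shortest hole.

**Lemma 3.2.** *In $O(n+m)$ time one can find a hole $C$ and a possibly empty subpath $P$ containing all but at most five vertices of $C$, such that each vertex of $G$ is adjacent to all of $P$ or has its neighbors on $P$ among three consecutive vertices.*

*Proof.* Find a hole, and let $a,x,b$ be consecutive on it. Let $z_0,\dots,z_r$ be a shortest path in $G-N[x]$ from a neighbor of $a$ to a neighbor of $b$. If $r\le1$, then $x,a,z_0,\dots,z_r,b$ is a hole with at most five vertices, and we take $P$ empty.

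Otherwise, call $(i,j)$ a *gap* if $j\ge i+2$ and each of $z_i,z_j$ has a neighbor in $N(x)$ that has no neighbor in the *interior* $z_{i+1},\dots,z_{j-1}$. The pair $(0,r)$ is a gap. Starting from it, process each $v\in N(x)$ once. If $v$ has both a neighbor and a nonneighbor in the current interior, take a maximal run $z_{i'+1},\dots,z_{j'-1}$ of nonneighbors of $v$ in that interior. Each of $z_{i'},z_{j'}$ is adjacent to $v$ or is an end of the current gap. Hence $(i',j')$ is a gap, and we continue with it. This takes $O(\deg v)$ time.

Let $(i,j)$ be the final gap and $P$ its interior. Interiors only shrink, so every vertex of $N[x]$ is adjacent to all or none of $P$. Any other vertex has its neighbors on $P$ among three consecutive vertices, because $P$ is a shortest path in $G-N[x]$. Finally, let $u,u'\in N(x)$ certify the gap. A shortest $z_i$–$z_j$ path in $G[\{z_i,u,x,u',z_j\}]$ closes $P$ to the required hole. ∎

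Write $P=p_1,\dots,p_\ell$. If $\ell\le k+3$, return the unavoidable set $V(C)$. Otherwise, let $K$ be the set of vertices adjacent to all of $P$. Two nonadjacent vertices of $K$ would form a hole with $p_1$ and $p_3$, which we could return. From now on, $K$ is a clique.

**Step 2.** Run one breadth-first search in $G-K$, starting from all vertices of $P$ simultaneously. A vertex in the search tree rooted at $p_i$ gets *position* $i$. Unreached vertices get no position. By Lemma 3.2,

$$\text{every neighbor of } p_j \text{ outside } K \text{ has its position in } [j-2,j+2]. \tag{1}$$

An edge is *long* if its ends have positions that differ by at least six. A position is *busy* if some long edge has an end there.

**Lemma 3.3.** *If more than $33(2k+1)+8$ positions are busy, then one can find an unavoidable set of at most $4k+2$ vertices in $O(k(n+m))$ time.*

*Proof.* Let $t:=2k+1$. Choose $3t$ busy positions in $[5,\ell-4]$ at pairwise distance at least eleven, and choose a long edge at each. The other end of this edge is within distance five of at most one chosen position. These conflicts form a loopless digraph of out-degree at most one, which is 3-colorable. A largest color class yields positions $i_1,\dots,i_t$ and long edges $e_1,\dots,e_t$ with the following property: among the $2t$ ends of these edges, the only one with position in $[i_s-5,i_s+5]$ is the end of $e_s$ at position $i_s$.

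Let $\Phi$ be the union of $P$, the edges $e_s$, and the search-tree paths from their ends to $P$. It is a tree plus the $t$ edges $e_s$, so $\sum_v(\deg_\Phi v-2)=2t-2$. Only $p_1$ and $p_\ell$ can have degree one. Hence the set $Z$ of vertices of degree at least three in $\Phi$ has size at most $2t$.

Suppose that a solution $S$ deletes no vertex of $Z$. The edge sets $\Gamma\subseteq E(\Phi)$ in which all degrees are even form a vector space of dimension $t$ over $\mathrm{GF}(2)$. We impose the following linear conditions on $\Gamma$.

- For each deleted edge of $\Phi$, the set $\Gamma$ omits this edge.
- For each deleted vertex of $\Phi$, it omits one fixed incident edge. As the vertex has degree at most two, $\Gamma$ then avoids the vertex.
- It omits $e_s$ whenever an added edge has an end among $p_{i_s-4},\dots,p_{i_s+4}$.

There are at most $2k<t$ conditions, so some nonempty $\Gamma$ satisfies them all. This $\Gamma$ contains some $e_s$. Exactly three edges of $\Phi$ leave the set of vertices with positions in $[i_s-3,i_s+3]$, namely $e_s$ and two edges of $P$. By parity, $\Gamma$ contains one of the latter two. Thus $\Gamma$ contains a cycle through $p_j$ for some $j\in\{i_s-3,i_s+3\}$, and this cycle survives in $G\circ S$.

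No vertex of $\Phi-P$ has its position in $[j-2,j+2]$. By (1), the only $G$-neighbors of $p_j$ in $V(\Phi)$ are $p_{j-1}$ and $p_{j+1}$. By the third condition, no added edge is incident with any of these three vertices. So $p_j$ is a pivot of $G\circ S$, a contradiction. ∎

**Step 3.** We may now assume that only $O(k)$ positions are busy. For $1\le i\le\lceil\ell/5\rceil$, the *block* $B_i$ consists of the vertices with positions in $[5i-4,5i]$. Every block induces a connected graph, and every edge between distinct nonconsecutive blocks is long. Write $B[a,b]:=B_a\cup\dots\cup B_b$.

An index $i$ is *clean* if

- it is neither the first nor the last index,
- no long edge has an end in $B[i-1,i+1]$, and
- $G[K\cup B[i-1,i+1]]$ is chordal.

Other indices are *dirty*. An interval is clean if all its indices are.

**Lemma 3.4.** *In $O(k(n+m))$ time one can either find an unavoidable set of at most $2k+2$ vertices, or list all dirty indices. In the latter case there are $O(k)$ of them.*

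*Proof.* Only $O(k)$ indices violate one of the first two conditions. Group the others by their residue modulo four. Within a group, the windows $B[i-1,i+1]$ are pairwise disjoint and nonadjacent. Test whether $K$ together with these windows induces a chordal graph. By Observation 2.2, any hole of this graph meets exactly one window. If we find a hole, declare the index of that window dirty, discard the window, and repeat.

If each group yields at most $k$ holes, we are done. Otherwise we stop with $k+1$ holes that pairwise intersect only in $K$. Every solution has an edit lying in two of them. Hence their at most $2k+2$ vertices in $K$ form an unavoidable set. ∎

### 3.2 Step 4

We first describe the structure of a clean interval. The algorithm need not compute the sets in the next lemma.

**Lemma 3.5.** *Let $[a,b]$ be clean and $b\ge a+2$. Then $G[K\cup B[a,b]]$ is chordal. Moreover, there are cliques $Q_a,Q_b$ with $K\subseteq Q_i\subseteq K\cup B_i$, and a component $I$ of $G-(Q_a\cup Q_b)$ with*
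$$B[a+1,b-1]\subseteq I\subseteq B[a,b].$$

*Proof.* Let $i\in[a,b]$. In the chordal graph $G[K\cup B[i-1,i+1]]$, contract each of $B_{i-1}$ and $B_{i+1}$ to one vertex. These two vertices are nonadjacent. Let $Q_i$ be a minimal separator between them. It is a clique with $K\subseteq Q_i\subseteq K\cup B_i$, and it meets every path from $B_{i-1}$ to $B_{i+1}$ through $B_i$.

Suppose that $D$ is a hole of $G[K\cup B[a,b]]$. For each $i\in[a,b]$, the graph $D-Q_i$ is connected, so $D$ does not meet blocks on both sides of $B_i$. Thus $D$ lies within $K$ and two consecutive blocks, contradicting cleanness.

Finally, let $I$ be the component of $G-(Q_a\cup Q_b)$ containing the connected set $B[a+1,b-1]$. A path in $I$ could leave $B[a,b]$ only by passing from $B_{a+1}$ through $B_a$ to $B_{a-1}$, or symmetrically at $b$. The cliques $Q_a$ and $Q_b$ prevent this. ∎

Consider a partition $(L,M,R)$ of $B[a,b]$ with $B_a\subseteq L$ and $B_b\subseteq R$. The edit set that deletes $M$ and all edges between $L$ and $R$ is a *barrier* for $[a,b]$. Barriers are nonempty because $B[a,b]$ is connected. A barrier for $[a,b]$ is also a barrier for every clean interval containing $[a,b]$: put the additional blocks on the left into $L$ and those on the right into $R$.

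For an edit set $S$, let $S[a,b]$ consist of its edits that involve a vertex of $B[a,b]$. An index $i$ is *quiet* if no edit of $S$ involves a vertex of $B_i\cup B_{i+1}\cup B_{i+2}$, where nonexistent blocks count as empty.

**Lemma 3.6.** *Let $S$ be a repair. Let $[a,b]$ be clean, with $a$ and $b$ quiet and $b\ge a+4$.*

1. *For every barrier $S'$ for $[a,b]$, the set $(S\setminus S[a,b])\cup S'$ is a repair.*
2. *If $S$ includes no barrier for $[a,b]$, then $S\setminus S[a,b]$ is a repair.*

*Proof.* Let $H:=G\circ S$ and $H':=G\circ(S\setminus S[a,b])$. Take $Q_a,Q_b,I$ from Lemma 3.5, and remove from $Q_a$ and $Q_b$ the vertices that $S$ deletes.

The set $S$ deletes no edge inside $K$. Otherwise, its ends would form a hole of $H$ with two nonadjacent vertices of $P$ in $B_a$. As $a$ and $b$ are quiet, it follows that $Q_a$ and $Q_b$ are cliques in $H$ and in $H'$. Also, every edit of $S[a,b]$ involves a vertex of $I$. With $U:=I\cup Q_a\cup Q_b$, we therefore have
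$$H'-I=H-I,\qquad H'[U]=G[U],\qquad N_{H'}(I)\subseteq Q_a\cup Q_b.$$
In particular, $H'-I$ and $H'[U]$ are chordal.

(1) Let $S'$ come from the partition $(L,M,R)$. Every edit of $S'$ involves a vertex of $I$. The graph $H'\circ S'$ is obtained from $H-I$ by gluing $G[(I\cap L)\cup Q_a]$ along $Q_a$ and $G[(I\cap R)\cup Q_b]$ along $Q_b$. It is chordal by Fact 2.

(2) Suppose that $H'$ has a hole $D$. Then $D$ meets $I$ and is not contained in $U$. Consequently, the vertices of $D$ in $U$ induce no cycle.

Take a maximal subpath of $D$ inside $I$. Its two neighbors on $D$ lie in $Q_a\cup Q_b$, and they must be distinct and nonadjacent. So they are vertices $c\in Q_a\cap B_a$ and $c'\in Q_b\cap B_b$. Let $D'$ be the other $c$–$c'$ path of $D$. A vertex of $K$ on $D'$ would be adjacent to both $c$ and $c'$. A second maximal subpath inside $I$ would have neighbors equal or adjacent to $c$ and $c'$, respectively. Either case gives a cycle in $V(D)\cap U$. Hence $D'$ avoids $K\cup I$ and is a path of $H$.

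Since $S$ includes no barrier, $B_a$ and $B_b$ remain connected in $G[B[a,b]]$ after the deletions of $S$. Otherwise we could take as $L$ the set of vertices reachable from $B_a$. Thus $H[B[a,b]]$ has an induced $c$–$c'$ path. Let $w$ be its first vertex outside $B_a\cup B_{a+1}$. Since $a$ is quiet, $w\in B_{a+2}$ and
$$N_H[w]\subseteq K\cup B[a+1,a+3]\subseteq K\cup I.$$
So $w$ is an inner vertex of the path, and $D'$ avoids $N_H[w]$. This makes $w$ a pivot of $H$, a contradiction. ∎

Cao and Marx [7] showed that separators of vertices and edges in chordal graphs can be found in single-exponential time. We need a version that is linear in the graph size. One barrier *dominates* another if it deletes no more vertices and no more edges.

**Lemma 3.7.** *Let $[a,b]$ be clean, let $b\ge a+2$, and let $G[B[a,b]]$ have $\mu$ vertices and edges in total. In $2^{O(k)}\mu$ time one can compute at most $k+1$ barriers of size at most $k$ such that every barrier of size at most $k$ is dominated by one of them. If only vertex deletions are allowed, then one barrier and $O(k\mu)$ time suffice.*

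*Proof.* In $G[B[a,b]]$, contract $B_a$ to a vertex $s$ and $B_b$ to a vertex $t$. Weight each edge by the number of original edges it represents. The result is chordal. If only vertex deletions are allowed, we need a minimum $s$–$t$ vertex cut of size at most $k$, for which $k+1$ augmenting-path searches suffice.

In general, compute a clique tree and call a bag *large* if it has at least $k+2$ vertices. For a barrier of size at most $k$, no large bag meets both $L$ and $R$. Indeed, a clique with $l\ge1$ vertices in $L$, $r\ge1$ in $R$, and $d$ in $M$ costs at least $d+lr\ge d+l+r-1$ edits. Adjacent bags that share more than $k$ vertices are both large and share an undeleted vertex. We merge all such bags. This gives a tree decomposition in which adjacent bags share at most $k$ vertices. We may still require that no large bag meets both $L$ and $R$.

Root the decomposition at a node containing $s$, and fix a node containing $t$. At every large bag, discard all child subtrees that do not contain the fixed node, together with the vertices occurring only there. Each remaining large bag has at most two neighbors. From it, discard all vertices other than $s,t$ that occur in no other remaining bag. Now every bag has at most $2k+2$ vertices. We keep the requirement for the formerly large bags.

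Each discarded vertex belongs to one remaining large bag or to a subtree discarded below it. All its neighbors lie in that bag or in the subtrees discarded below it. A partition satisfying the requirements therefore extends at no cost: put these vertices on the side used by that bag, or on the side $L$ if it uses neither. Conversely, restricting a partition does not increase either cost.

Standard dynamic programming now applies. A state consists of an assignment of a bag to $L,M,R$ and the number of deleted vertices. In $2^{O(k)}\mu$ time we obtain, for each $j\le k$, a cheapest partition that satisfies the requirements and has $|M|=j$. We output those resulting barriers that have size at most $k$. ∎

*Proof of Proposition 3.1.* Run Steps 1 to 3, and suppose that they return no unavoidable set. Let $g:=6k+1$. Let $Z$ consist of $V(C)\setminus V(P)$ and the vertices of $P$ in blocks whose index is within distance $2g+1$ of a dirty index. Then $|Z|=O(k^2)$.

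For each maximal clean interval $[\alpha,\beta]$ with at least $4g+3$ indices, apply Lemma 3.7 to its *core* $[\alpha+g,\beta-g]$, and put the resulting barriers into $\mathcal B$. There are $O(k)$ cores and they are disjoint, so the size and time bounds hold.

Let $S$ be a solution. By passing to a subset, we may assume that it is an inclusion-minimal repair. By Fact 5, it deletes a vertex or an edge of $C$. If this edit lies in $Z$, we are done. Otherwise it involves a vertex of a block $B_i$ such that $[i-2g-1,i+2g+1]$ lies in a maximal clean interval $[\alpha,\beta]$.

At most $6k$ indices are not quiet, so any $g$ consecutive indices include a quiet one. Choose quiet indices $a\in[i-g-1,i-2]$ and $b\in[i+2,i+g+1]$. The set $S[a,b]$ is nonempty. By minimality and Lemma 3.6(2), $S$ includes a barrier for $[a,b]$. This is also a barrier for the core, so it is dominated by a barrier $S'\in\mathcal B$ for the core.

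Now choose quiet indices $a'\in[\alpha,\alpha+g-1]$ and $b'\in[\beta-g+1,\beta]$. By Lemma 3.6(1), $(S\setminus S[a',b'])\cup S'$ is a repair. It has no more edits of any kind than $S$, because $S[a',b']$ includes the dominated barrier. ∎

**Theorem 3.8.** *Chordal Editing can be solved in $2^{O(k\log k)}(n+m)$ time.*

*Proof.* Accept if $G$ is chordal, and otherwise reject if $k=0$. In the remaining case, apply Proposition 3.1. Branch on each single edit lying in $Z$ and on each member of $\mathcal B$, as far as the budgets allow, and decrease the budgets accordingly.

If a solution exists, then some branch is a yes-instance. Conversely, the net effect of the edits along an accepting branch is a solution. The search tree has degree $O(k^4)$ and depth at most $k$, and each node takes $2^{O(k)}(n+m)$ time. ∎

For vertex deletion, taking all branches at once yields an approximation.

**Corollary 3.9.** *There is a function $h(k)=O(k^3)$ such that, in $O(k^2(n+m))$ time, one can either find at most $h(k)$ vertices whose deletion makes $G$ chordal, or conclude that $(G,k)$ is a no-instance of Chordal Vertex Deletion.*

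*Proof.* While the graph is nonchordal, apply Proposition 3.1 with budgets $(k,0,0)$, and delete $Z$ and all vertices involved in $\mathcal B$. These are $O(k^2)$ vertices. If the optimum is at most $k$, then they meet an optimal solution, so the optimum decreases. If $k$ rounds do not suffice, answer no. ∎

## 4 Kernelization for Minimum Fill-In and Chordal Vertex Deletion

We begin with Minimum Fill-In, which does not need Section 3, and then turn to vertex deletion.

### 4.1 Warm-up: Minimum Fill-In

A vertex $u$ *supports* a pair $\{a,b\}$ if $a,u,b$ are consecutive on a hole. The ideas behind the following two rules go back to Kaplan, Shamir, and Tarjan [13]. Our point is that they can be applied quickly.

**Reduction Rule 4.1.** *If $2k+1$ vertices support $\{a,b\}$, then add the edge $ab$ and decrease $k$ by one.*

**Reduction Rule 4.2.** *Delete a vertex that lies on no hole.*

**Lemma 4.1.** *Reduction Rules 4.1 and 4.2 are correct.*

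*Proof.* If $u$ supports $\{a,b\}$, then every solution adds $ab$ or an edge at $u$, since otherwise $u$ remains a pivot. A solution involves at most $2k$ vertices. This proves the first rule.

Let $u$ lie on no hole. Then $N(J)$ is a clique for every component $J$ of $G-N[u]$. Given a solution for $G-u$, keep only its edges inside $N(u)$ or inside some $N[J]$. With these edges, $N[u]$ and all sets $N[J]$ induce chordal graphs. They are glued along the cliques $N(J)$, so we obtain a solution for $G$. The converse holds because chordality is hereditary. ∎

**Lemma 4.2.** *Let $G-Y$ be chordal and let $x\in Y$. In $O(|Y|(n+m))$ time one can find a hole on which $x$ has a neighbor outside $Y$, or decide that there is none.*

*Proof.* Such a hole exists if and only if, for some component $J$ of $G-N[x]$, the set $N(J)$ contains two nonadjacent vertices that are not both in $Y$. The sets $N(J)$ have total size $O(m)$.

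Pairs with one vertex in $Y$ are tested using a $|Y|\times n$ adjacency table. The set $N(J)\setminus Y$ is a clique exactly if its first vertex in a perfect elimination ordering of $G-Y$ is adjacent to all its other vertices. These $O(m)$ adjacency queries take linear time when grouped by their first vertex. Given a nonadjacent pair, a breadth-first search through $J$ produces the hole. ∎

**Theorem 4.3.** *Minimum Fill-In admits a kernel with at most $2k^2+2k$ vertices that can be computed in $O(k^5(n+m))$ time.*

*Proof.* Assume $n>2k^2+2k$, as otherwise there is nothing to do. Start with $Y=\emptyset$. While $|Y|\le2k^2+2k$ and some hole is not contained in $Y$, add the vertices of such a hole to $Y$. For each new vertex, record the pair it supports on this hole.

To find the next hole, first test $G-Y$ for chordality, and then apply Lemma 4.2 to the vertices of $Y$. A vertex for which the search fails need not be tried again. Thus $O(k^2)$ searches, of total cost $O(k^4(n+m))$, suffice.

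If the loop ends with $|Y|\le2k^2+2k$, output $(G[Y],k)$, which is correct by Reduction Rule 4.2. Otherwise, if some pair was recorded $2k+1$ times, apply Reduction Rule 4.1 and restart, rejecting if $k$ becomes negative. In the remaining case, reject. Indeed, a solution involves at most $2k$ vertices, and every other vertex of $Y$ records one of its at most $k$ edges. This would give $|Y|\le2k+2k\cdot k$. There are at most $k+1$ rounds. ∎

Running the $2^{O(\sqrt k\log k)}+O(k^2nm)$-time algorithm of Fomin and Villanger [8] on this kernel gives the following.

**Corollary 4.4.** *Minimum Fill-In can be solved in $2^{O(\sqrt k\log k)}+O(k^5(n+m))$ time.*

### 4.2 Chordal Vertex Deletion

From now on, solutions are vertex sets. The kernelization has six steps.

1. Compute a modulator $X$ that meets every hole at least twice.
2. Find few bags through which all relevant holes enter and leave $G-X$.
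3. Prune the clique tree and cut it into few paths.
4. Shrink the bags at the ends of these paths.
5. Find a small set that contains a solution, if any exists.
6. Compress the remaining graph.

#### 4.2.1 Steps 1 to 3

**Step 1.** We use true twins to make a vertex too expensive for an approximation algorithm, as in [2].

**Lemma 4.5.** *In $k^{O(1)}(n+m)$ time one can either solve the instance, or compute an equivalent instance together with a set $X$ of $O(k^6)$ vertices that contains at least two vertices of every hole.*

*Proof.* Apply Corollary 3.9, and let $X_0$ be the resulting set unless the answer is no. For each $x\in X_0$, take $G-(X_0\setminus\{x\})$, replace $x$ by $h(k)+1$ true twins, and apply Corollary 3.9 again.

If the answer is no, then by Fact 2 every solution for $G$ contains $x$. We delete $x$, decrease $k$, and restart; this happens at most $k$ times. Otherwise the output misses one of the twins. Discarding the twins from it gives a set $X_x$, disjoint from $X_0$, that meets every hole of $G-(X_0\setminus\{x\})$. The set $X:=X_0\cup\bigcup_xX_x$ has the required property. ∎

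Write $F:=G-X$. For every $x\in X$, the graph $F+x:=G[V(F)\cup\{x\}]$ is chordal. We may assume that $F$ is nonempty. Fix a clique tree $T$ of $F$.

**Step 2.** Let $x,y\in X$ be distinct. A *link* of a neighbor $v\in V(F)$ of $x$ is a $v$–$y$ path whose inner vertices lie in $F-N(x)$. Let $A_{xy}$ be the set of neighbors of $x$ in $F$ that have a link. If $x$ and $y$ are adjacent, we exclude the neighbors of $y$ from $A_{xy}$. One search from $y$ computes this set.

Apply Fact 4 to $F[A_{xy}]$. If we obtain at least $k+2$ independent vertices, declare the pair $\{x,y\}$ *forced*. Otherwise $A_{xy}$ is covered by at most $k+1$ cliques. For each of them, choose a node of $T$ whose bag contains it, and call this node an *anchor*. A hole is *relevant* if it contains no forced pair.

**Lemma 4.6.** *Every solution meets every forced pair. If $D$ is a relevant hole and $v\in V(D)\setminus X$ has a neighbor in $V(D)\cap X$, then $T_v$ contains an anchor.*

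*Proof.* Links of two nonadjacent vertices of $A_{xy}$ share only $y$, since otherwise $x$ would be a pivot of $F+x$. Suppose that $A_{xy}$ has $k+2$ independent vertices and that a solution $S$ avoids $x$ and $y$. Then the links of two of them, say $v$ and $v'$, survive in $G-S$. If $xy\notin E(G)$, then $x$ is a pivot with neighbors $v,v'$. If $xy\in E(G)$, then $x$ is a pivot with neighbors $v,y$. Both are impossible.

For the second statement, let $x\in X$ be a neighbor of $v$ on $D$. Follow $D$ from $x$ through $v$ to the next vertex $y\in X$. By Lemma 4.5, $y\ne x$. As $D$ is induced, we have $v\in A_{xy}$. The pair $\{x,y\}$ is not forced, so $A_{xy}$ is covered by bags of anchors. ∎

Until Step 6 we keep the forced pairs as an annotation. That is, a *solution* is a set of at most $k$ vertices meeting all holes and all forced pairs. Such a set meets all holes as soon as it meets the forced pairs and the relevant holes. Hence any vertex of $F$ on no relevant hole may be deleted.

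**Step 3.** To avoid degenerate trees, attach two leaves with empty bags to $T$ and make them anchors. Let $T'$ be the smallest subtree containing all anchors. A *segment* of a hole $D$ is a component of $D-X$. Segments are induced paths. By Lemma 4.6, the subtrees of the ends of a segment of a relevant hole contain anchors.

**Reduction Rule 4.3.** *Delete all vertices $v$ of $F$ for which $T_v$ is disjoint from $T'$.*

**Lemma 4.7.** *Reduction Rule 4.3 is correct.*

*Proof.* Suppose that a segment of a relevant hole contains such vertices, and take a maximal subpath consisting of them. Their subtrees lie in one component of $T-V(T')$. The subtrees of both neighbors of the subpath on the segment then contain the node of $T'$ adjacent to this component. So these neighbors are adjacent, although the segment is induced. ∎

Replace $T$ by $T'$ and each $T_v$ by $T_v\cap T'$. By the Helly property of subtrees, two vertices are still adjacent exactly if their subtrees intersect. Declare all nodes of degree at least three to be anchors as well. The anchors now cut $T$ into $k^{O(1)}$ paths, called *corridors*. We orient each corridor from left to right.

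For each corridor and each $x\in X$, consider the neighbors of $x$ whose subtrees lie in the interior of the corridor. If there are any, let $\lambda$ be the leftmost right end and $\rho$ the rightmost left end of their subtrees. The anchors and all these nodes $\lambda,\rho$ are the *key nodes*. They cut $T$ into $k^{O(1)}$ paths, called *sections*.

A vertex $v$ of $F$ is *outer* if $T_v$ contains a key node. Otherwise $T_v$ lies in the interior of one section, and $v$ is an *inner* vertex of that section.

**Lemma 4.8.** *Let a relevant hole $D$ contain $x\in X$ and an inner vertex of a section $\sigma$. Then $x$ is adjacent to no inner vertex of $\sigma$.*

*Proof.* Let $w$ be an inner vertex of $\sigma$ on $D$. By Lemma 4.6, $x$ and $w$ are nonadjacent. Follow the segment of $w$ in both directions, up to the first vertices $o$ and $o'$ whose subtrees contain anchors. These two vertices are nonadjacent, so their subtrees contain different ends of the corridor of $\sigma$. Say that $T_o$ contains the left end.

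Suppose that $x$ is adjacent to an inner vertex of $\sigma$. Then the key node $\lambda$ of $x$ in this corridor lies at or before the left end of $\sigma$, and $\rho$ lies at or after the right end. Let $v$ and $v'$ be neighbors of $x$ that define $\lambda$ and $\rho$. Their subtrees are disjoint from $T_w$.

The subtrees along the segment from $o$ up to, but excluding, $w$ together cover $\lambda$. So $v$ lies on this part of the segment or is adjacent to it. The same holds for $v'$ on the other side. The path $v,x,v'$ thus makes $w$ a pivot of $F+x$, a contradiction. ∎

Lemma 4.8 and the second statement of Lemma 4.6 remain true when further vertices of $F$ are deleted.

#### 4.2.2 Step 4

The *reach* of a vertex $v$ in a section $\sigma$ is the number of nodes of $\sigma$ in $T_v$. For every key node $t$, every section $\sigma$ with end $t$, and all distinct $x,y\in X$, mark the following vertices in the bag of $t$:

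- (a) $k+1$ vertices adjacent to $y$ but not to $x$;
- (b) $k+1$ nonneighbors of $x$ with largest reach in $\sigma$;
- (c) $k+1$ common neighbors of $x$ and $y$ with smallest reach in $\sigma$.

Whenever there are fewer than $k+1$ candidates, mark all of them.

**Reduction Rule 4.4.** *Delete all unmarked outer vertices.*

**Lemma 4.9.** *Reduction Rule 4.4 is correct.*

*Proof.* Let $|S|\le k$ and let $G-S$ be nonchordal. It suffices to show that $G-S$ has a hole without unmarked outer vertices. Take a hole $D$ of $G-S$ with the fewest such vertices, and suppose that it contains one, say $u$. Whenever $u$ was a candidate, $k+1$ others were marked, and one of them is not in $S$.

*Case 1: some $x\in V(D)\cap X$ is not adjacent to $u$.* For each key node $t\in T_u$ and each section $\sigma$ with end $t$, use (b) to choose a marked nonneighbor of $x$ outside $S$ whose subtree contains $T_u\cap\sigma$. The chosen subtrees cover all nodes and edges of $T_u$. For each neighbor $y\in X$ of $u$ on $D$, also use (a), at some key node of $T_u$, to choose a marked vertex outside $S$ adjacent to $y$ but not to $x$.

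The chosen vertices form a connected set $U$ disjoint from $N[x]\cup S$, and $N[U]$ contains both neighbors of $u$ on $D$. So $x$ is a pivot of $G[(V(D)\setminus\{u\})\cup U]$.

*Case 2: all vertices of $V(D)\cap X$ are adjacent to $u$.* By Lemma 4.5, they are exactly the two neighbors $x,y$ of $u$ on $D$. Choose $w\in V(D)\setminus\{x,u,y\}$. Then $w\in V(F)$, and $T_w$ is disjoint from $T_u$.

Let $e$ be the first edge of the path in $T$ from $T_u$ to $T_w$, and let $\sigma$ be the section containing $e$. As $u$ is outer, $T_u$ contains an end $t$ of $\sigma$. By (c), the bag of $t$ contains a marked common neighbor $u'\notin S$ of $x$ and $y$ whose reach in $\sigma$ is at most that of $u$. The edge $e$ separates $T_{u'}$ from $T_w$. So $w$ is a pivot of $G[(V(D)\setminus\{u\})\cup\{u'\}]$.

In both cases, Observation 2.1 gives a hole of $G-S$ with fewer unmarked outer vertices, a contradiction. ∎

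#### 4.2.3 Steps 5 and 6

**Step 5.** Let $Y$ consist of $X$ and the remaining outer vertices, so that $|Y|=k^{O(1)}$. If the subtree of an outer vertex meets a section, then it does so in an initial or final subpath. The ends of all these subpaths cut the sections into $k^{O(1)}$ edge-disjoint paths, called *zones*.

For an edge $e$ of $T$, let $I(e)$ be the set of inner vertices whose subtrees contain $e$. If $e$ lies in a zone with ends $\alpha$ and $\beta$, then its *type* is the pair
$$\bigl(|\{v\in I(e):\alpha\in T_v\}|,\ |\{v\in I(e):\beta\in T_v\}|\bigr).$$
In each zone, consider the edges $e$ with $|I(e)|\le k$. For each type occurring among them, select an edge of this type that minimizes $|I(e)|$. Let $R$ be the union of $Y$ and the sets $I(e)$ of all selected edges. At most $(k+1)^2$ edges are selected per zone, so $|R|=k^{O(1)}$.

**Lemma 4.10.** *If there is a solution, then there is one contained in $R$.*

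*Proof.* Let $S$ be a solution. A vertex set *blocks* a zone if it includes $I(e)$ for some edge $e$ of the zone. For each zone blocked by $S$, fix such an edge $e$, and let $e^*$ be the selected edge of the same type in that zone. Let $S^*\subseteq R$ be the union of $S\cap Y$ and all these sets $I(e^*)$.

As $e$ moves along a zone, the sets $\{v\in I(e):\alpha\in T_v\}$ are nested, and likewise for $\beta$. Hence $I(e)$ and $I(e^*)$ differ only in vertices whose subtrees lie in the interior of the zone. Such vertices belong to no set $I(\cdot)$ of another zone. Since $|I(e^*)|\le|I(e)|$, we get $|S^*|\le|S|$. Moreover, $S^*\cap Y=S\cap Y$, and $S^*$ blocks every zone that $S$ blocks.

In particular, $S^*$ meets all forced pairs. Suppose that $G-S^*$ has a hole $D$. Then $D$ is relevant. Fix $x\in V(D)\cap X$. By Lemma 4.6, both neighbors of $x$ on $D$ lie in $Y$.

Consider a maximal subpath of $D$ consisting of inner vertices. It belongs to one section $\sigma$. By Lemma 4.6, its neighbors $o,o'$ on $D$ lie on the same segment, so they are outer and nonadjacent. The path in $T$ between $T_o$ and $T_{o'}$ is a union of zones of $\sigma$. Each of its edges lies in the subtree of a vertex of the subpath. So $S^*$ blocks none of these zones, and neither does $S$. Choosing a vertex of $I(e)\setminus S$ for each edge $e$ between $T_o$ and $T_{o'}$ gives an $o$–$o'$ walk in $G-S$ through inner vertices of $\sigma$. By Lemma 4.8, none of these inner vertices is adjacent to $x$.

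Rerouting all such subpaths shows that $x$ is a pivot of $G-S$, a contradiction. ∎

**Step 6.** The last rule compresses $G-R$ and removes the annotation.

**Reduction Rule 4.5.** *For all $x\in X$ and $u,v\in R$, retain one component of $G-R$ that is adjacent to $u$ and $v$ but not to $x$, if there is one. Delete all other components. Contract each retained component to a vertex, and replace this vertex by $k+1$ true twins. Finally, for each forced pair $\{x,y\}$, add $k+2$ new internally disjoint $x$–$y$ paths of length three.*

**Lemma 4.11.** *The resulting graph $G'$ can be made chordal by at most $k$ vertex deletions if and only if the annotated instance has a solution.*

*Proof.* If there is a solution, then by Lemma 4.10 there is a solution $S\subseteq R$. The graph $G'-S$ arises from $G-S$ by deleting vertices, contracting edges, adding true twins, and adding pendant or isolated paths. So it is chordal.

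Conversely, let $G'-S'$ be chordal with $|S'|\le k$, and put $S:=S'\cap R$. The set $S$ meets every forced pair. Otherwise, two of its new paths would survive and yield a hole of length four or six.

Suppose that $G-S$ has a hole $D$, which is then relevant, and fix $x\in V(D)\cap X$. Both neighbors of $x$ on $D$ lie in $R$. Each maximal subpath of $D$ outside $R$ joins two vertices $u,v\in R$ and lies in a component of $G-R$. This component consists of inner vertices of one section, so it is not adjacent to $x$ by Lemma 4.8. Hence some component was retained for $x,u,v$, and one of its twins is not in $S'$. Replacing each subpath by such a twin shows that $x$ is a pivot of $G'-S'$, a contradiction. ∎

**Theorem 4.12.** *Chordal Vertex Deletion admits a kernel of size $O(k^{12}\log^{10}k)$ that can be computed in $k^{O(1)}(n+m)$ time.*

*Proof.* Perform Steps 1 to 6. By Lemmas 4.5 to 4.11, the resulting instance is equivalent to the input. Its number of vertices is at most
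$$|R|+(k+1)|X||R|^2+2(k+2)|X|^2=k^{O(1)}.$$

Step 1 takes $k^{O(1)}(n+m)$ time by Lemma 4.5. Each of Steps 2 to 6 loops over $k^{O(1)}$ tuples of modulator vertices, key nodes, sections, zones, or vertices of $R$. For each tuple it makes $k^{O(1)}$ passes over the graph and the bags, whose total size is $O(n+m)$. This gives the claimed running time.

Finally, apply the polynomial-time kernelization of Agrawal et al. [1], whose output has size $O(k^{12}\log^{10}k)$. On our reduced instance it takes $k^{O(1)}$ time. ∎

After Steps 1 to 6, any $f(k)n^{O(1)}$-time algorithm for the problem runs in $f(k)k^{O(1)}$ time. In particular, Theorem 3.8 gives the following.

**Corollary 4.13.** *Chordal Vertex Deletion can be solved in $2^{O(k\log k)}+k^{O(1)}(n+m)$ time.*

## 5 Conclusion

For every fixed number of vertex deletions, edge deletions, and edge additions, almost chordal graphs can be recognized in linear time. For vertex deletion and for edge addition, the factor in front of $n+m$ is even polynomial in $k$. Any improvement of the parameter dependence for these two problems carries over to the additive term.

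Several questions remain. Can the large power of $k$ in the running time of Theorem 4.12 be brought close to the quadratic factor of Corollary 3.9? Can Chordal Editing be solved in $f(k)+k^{O(1)}(n+m)$ time? Finally, can any of these problems be solved in $f(k)+O(n+m)$ time, with a linear term that does not depend on $k$?
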